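\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nv}{\mathscr{N}}
\newcommand{\pv}{\mathscr{P}_v}
\newcommand{\pnv}{\mathscr{P}_n}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\Alt}{\mathbf{A}}
\newcommand{\Sym}{\mathbf{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[Vanishing elements and the Fitting subgroup]{Proportions of vanishing elements and the index of the Fitting subgroup}
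\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the proportion of vanishing elements of every finite group $G$ is at least $1-|G:\Fit(G)|^{-c}$, where $c>0$ is an absolute constant. This is best possible up to the value of $c$, and it becomes false if $\Fit(G)$ is replaced by a largest abelian subgroup. We also show that the set of all such proportions, which is known to be finite below $1067/1260$, has uncountably many limit points.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An element of a finite group $G$ is \emph{vanishing} if some irreducible complex character of $G$ takes the value $0$ on it. We write $\nv(G)$ for the set of non-vanishing elements, and we put $\pnv(G)=|\nv(G)|/|G|$ and $\pv(G)=1-\pnv(G)$.

Morotti and Tong-Viet \cite{MTV} proved that $\pv(G)\ge 1/2$ whenever $G$ is non-abelian. Moret\'o and Tiep \cite{MT} then showed that $G$ is solvable if $\pv(G)<\pv(\Alt_7)=1067/1260$, as conjectured in \cite{DPS}. Zeng, Yang and Dolfi proved that the only values in this range are the numbers $(m-1)/m$ with $1\le m\le 6$ \cite{ZYD}, and they classified the corresponding groups \cite{YZD}. All of these results concern proportions below $0.85$. Our main theorem is a lower bound that applies in the whole interval $[0,1)$.

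\begin{thm}\label{th:main}
There is an absolute constant $c>0$ such that every finite group $G$ satisfies
\[\pv(G)\ge 1-|G:\Fit(G)|^{-c}.\]
\end{thm}

\begin{cor}
If $\pv(G)\le 1-\varepsilon$ with $\varepsilon>0$, then $G$ has a nilpotent normal subgroup of index at most $\varepsilon^{-1/c}$.
\end{cor}

The form of the bound cannot be improved, since $\pnv(\Alt_7^k)=(193/1260)^k$ for all $k$. These groups also show that $c<0.24$.

For solvable groups the inequality with $c=1$ follows from the conjecture of Isaacs, Navarro and Wolf \cite{INW} that $\nv(G)\subseteq\Fit(G)$. Proofs of this conjecture have recently been given by Yan and Zhang \cite{YZ} and by Rossi \cite{Rossi}; we do not use them. For arbitrary groups the inclusion holds for elements of order prime to $6$ \cite{DNPST}, but it fails in general, for instance in $\Alt_7$. We know of no earlier bound for $|G:\Fit(G)|$ in terms of $\pv(G)$ that is valid for all finite groups.

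It is natural to ask whether ``nilpotent'' can be strengthened to ``abelian''. This is so if the derived length of $\Fit(G)$ is bounded (take $M=\Fit(G)$ below), but not otherwise.

\begin{thm}\label{th:abelian}\leavevmode
\begin{enumerate}[$(i)$]
\item For each $d$ there is a constant $C_d$ with the following property. If $M\unlhd G$ is solvable of derived length at most $d$, then $G$ has an abelian normal subgroup of index at most $(|G:M|/\pnv(G))^{C_d}$.
\item For each odd prime $d$ there is a solvable group $G$ with $\pnv(G)=1/(2^d-1)$ in which every abelian subgroup has index at least $2^{d(d-3)/2}$.
\end{enumerate}
\end{thm}

By \cite{MTV,ZYD}, each value of $\pv$ below $1067/1260$ is followed by a gap. One might expect this to continue through the whole interval. Our last theorem shows that it does not.

\begin{thm}\label{th:values}
For every integer $k\ge0$ there is a finite group $G$ with
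\[\pnv(G)=\frac{61-30\cdot16^{-k}}{15360}.\]
In particular, the set of values of $\pv$ is not well-ordered. Moreover, this set has uncountably many limit points, even if only metabelian groups with an abelian normal subgroup of index $60$ are considered.
\end{thm}

Two questions remain open. We do not determine the best constant $c$, so Theorem \ref{th:main} does not recover the sharp thresholds of \cite{MTV,MT}. Nor do we decide whether the least index of an abelian subgroup is bounded by some function of $\pnv(G)$; by Theorem \ref{th:abelian}, such a function cannot be a polynomial in $1/\pnv(G)$.

After the general lemmas of Section \ref{sec:prelim}, we bound the index of the solvable radical in Section \ref{sec:simple}. This step depends on the classification of finite simple groups. Theorems \ref{th:abelian}$(i)$ and \ref{th:main} are proved in Section \ref{sec:bound}, and Theorems \ref{th:abelian}$(ii)$ and \ref{th:values} in Section \ref{sec:ex}.

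All groups are finite, and character-theoretic notation is that of \cite{Isaacs}. Logarithms are to base $2$, and constants implied by $O(\cdot)$ are absolute. We write $k(G)$ for the class number, $b(G)$ for the largest character degree, $\Fit_i(G)$ for the terms of the ascending Fitting series, and $\cyc(g)$ for the number of cycles of a permutation $g$, fixed points included.

\section{Preliminaries}\label{sec:prelim}

Let $\rho$ be a representation affording $\theta\in\Irr(N)$. We say that an automorphism $y$ of $N$ \emph{supports} $\theta$ if there is an invertible matrix $Q$ of non-zero trace with $Q^{-1}\rho(x)Q=\rho(x^y)$ for all $x\in N$. Suppose that $N\unlhd G$. By Schur's lemma, an element $g\in G$ supports $\theta$ if and only if $\theta$ is $g$-invariant and its extensions to $N\langle g\rangle$ are non-zero at $g$.

The first lemma is well known; part $(b)$ is an argument of Gallagher.

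\begin{lem}\label{lem:basic}
Let $g\in\nv(G)$ and $N\unlhd G$.
\begin{enumerate}[$(a)$]
\item We have $gN\in\nv(G/N)$. In particular, $\pnv(G)\le\pnv(G/N)$.
\item $|\Cent_G(g)|\ge k(G)$.
\item The element $g$ supports a $G$-conjugate of every $\theta\in\Irr(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(a)$ follows by inflation. The product of the numbers $|\chi(g)|^2$, $\chi\in\Irr(G)$, is a positive integer and their sum is $|\Cent_G(g)|$, so $(b)$ follows from the inequality of the means. For $(c)$, take $\chi\in\Irr(G)$ above $\theta$. Some irreducible constituent $\psi$ of $\chi_{N\langle g\rangle}$ is non-zero at $g$, and it lies above a conjugate $\theta'$ of $\theta$. If $g$ moved $\theta'$, then $\psi$ would be induced from a normal subgroup not containing $g$, and $\psi(g)=0$. So $\theta'$ is $g$-invariant and $\psi$ extends it.
\end{proof}

\begin{lem}\label{lem:cover}
Let $K$ act on a finite set $\Gamma$, and suppose that $g\in K$ fixes a point in every orbit. Then $g$ fixes at least $|\Gamma|/|g^K|$ points. In particular, if $K\le\Sym_n$ and $g$ fixes a member of every $K$-orbit of colourings of $\{1,\dots,n\}$ with $q$ colours, then $q^{n-\cyc(g)}\le|g^K|$.
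\end{lem}

\begin{proof}
The fixed point sets of the conjugates of $g$ cover $\Gamma$.
\end{proof}

For a non-abelian simple group $T$, let $k^*(T)$ be the number of $\Aut(T)$-orbits on $\Irr(T)$. Let $\XX(T)$ be the set of all $y\in\Aut(T)$ that support a member of each of these orbits, and put
\[\sigma(T)=\max_{y\in\Aut(T)}|\XX(T)\cap Ty|/|T|.\]
The next lemma works cycle by cycle, as is done for word maps in \cite{LS}.

\begin{lem}\label{lem:cycles}
Let $N=T_1\times\dots\times T_n\unlhd G$, where the $T_i$ are non-abelian simple. Let $K\le\Sym_n$ be the group induced by $G$ on the factors, and let $g\in\nv(G)$.
\begin{enumerate}[$(a)$]
\item The proportion of non-vanishing elements in $gN$ is at most $\prod_\Delta\sigma(T_\Delta)$, where $\Delta$ runs over the cycles of $g$ on the factors and $T_\Delta$ is a factor in $\Delta$.
\item If all $T_i$ are isomorphic to $T$, then $k^*(T)^{n-\cyc(g)}\le|\nv(K)|$.
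\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ For a cycle $\Delta$ of length $\ell$, let $y_\Delta(g)$ be the automorphism of $T_\Delta$ induced by $g^\ell$. If $x$ is uniformly distributed in $N$, then the $y_\Delta(gx)$ are independent, and each is uniformly distributed in a coset of $T_\Delta$. It therefore suffices to show that $y_\Delta(g)\in\XX(T_\Delta)$ whenever $g\in\nv(G)$.

Let $\theta\in\Irr(T_\Delta)$. Choose an irreducible character of $N$ whose component on every factor isomorphic to $T_\Delta$ corresponds to $\theta$ under some isomorphism. By Lemma \ref{lem:basic}, $g$ supports a conjugate $\theta_1\times\dots\times\theta_n$ of this character. The matrix $Q$ implementing $g$ is a tensor product over the cycles, and its factor for $\Delta$ has the form
\[v_1\otimes\dots\otimes v_\ell\mapsto v_\ell Q_\ell\otimes v_1Q_1\otimes\dots\otimes v_{\ell-1}Q_{\ell-1}.\]
The trace of this factor is that of $Q_1\cdots Q_\ell$, which implements $y_\Delta(g)$. So $y_\Delta(g)$ supports an $\Aut(T_\Delta)$-conjugate of $\theta$.

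$(b)$ Each irreducible character of $N$ colours the factors by the $\Aut(T)$-orbits of its components. This assignment is $G$-equivariant, and every colouring occurs. Now apply Lemmas \ref{lem:basic} and \ref{lem:cover}.
\end{proof}

We also need to know that few elements of a nilpotent permutation group move few points. See \cite{BS} for related results on arbitrary permutation groups.

\begin{lem}\label{lem:ball}
A nilpotent permutation group $P$ has at most $4^s|P|^{1/3}$ elements that move at most $s$ points.
\end{lem}

\begin{proof}
On each orbit choose a maximal chain of block systems. The blocks form a forest whose roots are the orbits and whose leaves are the points. The stabilizer of a non-leaf block acts primitively on its children, and hence regularly with prime degree. List the non-leaf blocks as $\Delta_1,\dots,\Delta_t$, each after its parent, and let $p_i$ be the number of children of $\Delta_i$. Let $P_i$ be the subgroup fixing all children of $\Delta_1,\dots,\Delta_i$. Then $P_0=P$, $P_t=1$ and $|P_{i-1}:P_i|\in\{1,p_i\}$.

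The number $\mu_i(x)$ of children of $\Delta_i$ moved by $x\in P$ is $0$ or $p_i$, and it depends only on the coset $P_ix$. Each coset of $P_{i-1}$ contains at most one coset of $P_i$ on which $\mu_i=0$. As $1+(p-1)2^{-p}\le5/4<p^{1/3}$ for every prime $p$, we obtain
\[\sum_{x\in P}2^{-\sum_i\mu_i(x)}\le\prod_i|P_{i-1}:P_i|^{1/3}=|P|^{1/3}.\]
All children of a moved block are moved. So an element moving at most $s$ points moves at most $2s$ blocks, and it contributes at least $4^{-s}$ to the sum.
\end{proof}

\section{Proportions of vanishing elements and the solvable radical}\label{sec:simple}

We begin with simple groups. The standard facts on groups of Lie type that we use can be found in \cite[Chapters 2 and 3]{GLS}.

\begin{prop}\label{prop:simple}
Let $T$ range over the non-abelian simple groups.
\begin{enumerate}[$(a)$]
\item $k^*(T)\to\infty$ as $|T|\to\infty$.
\item For all large $d$ we have $k^*(\Alt_d)\ge d^8$ and $|\XX(\Alt_d)|\le2^d$.
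\item There is an absolute constant $\gamma>0$ such that $\sigma(T)\le|T|^{-\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in\XX(T)$ have image $\bar y$ in $\Out(T)$. We make two observations.

(1) \emph{The group $\langle\bar y\rangle$ contains no non-trivial normal subgroup of $\Out(T)$.} Such a subgroup fixes a character in each orbit, and hence all irreducible characters. It then fixes all conjugacy classes, whereas every non-inner automorphism of $T$ moves some class \cite[Theorem C]{FS}. In particular, $\XX(T)\subseteq T$ if $\Out(T)$ is abelian.

(2) \emph{If $T$ has a character of $\ell$-defect zero, then $\langle y\rangle\cap T$ is an $\ell'$-group.} Indeed, such a character has a conjugate with an extension to $T\langle y\rangle$ that is non-zero at $y$. The $\ell$-part of $y$ then lies in a defect group of the block of this extension, and this defect group meets $T$ trivially \cite[Corollary 5.9, Theorem 9.26]{Navarro}.

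By \cite{GO}, (2) applies to every prime $\ell\ge5$, and to all primes if $T$ is of Lie type. So if $\Out(T)$ is abelian, then $\sigma(T)<1$; if in addition $T$ is of Lie type, then $\XX(T)=\{1\}$.

Let $T=\Alt_d$ with $d\ge7$. Then $k^*(T)$ is at least half the number of partitions of $d$. By the proof of \cite[Lemma 3.1]{MTV}, an irreducible character of $\Sym_d$ and any of its irreducible constituents on $\Alt_d$ have the same zeros in $\Alt_d$. Hence $\XX(T)\subseteq\nv(\Sym_d)$. By the proof of \cite[Theorem 1.4]{MTV}, the elements of $\nv(\Sym_d)$ move $O(\sqrt d)$ points. This proves $(b)$.

For $T$ of Lie type of rank $r$ over $\FF_q$, we have $k(T)\ge q^r/e$ and $|\Out(T)|\le 6e\log q$, where $e\le r+1$ is the order of the group of outer diagonal automorphisms (see \cite{FG}). As $k^*(T)\ge k(T)/|\Out(T)|$, part $(a)$ follows.

To prove $(c)$, it remains to treat the case where $\Out(T)$ is non-abelian, and to show that $\sigma(T)<1$ always and that $\sigma(T)\le|T|^{-\epsilon}$ for large $T$, with $\epsilon>0$ fixed. Here $T$ has type $A_r$ or ${}^2A_r$ with $r\ge2$, type $D_r$ or ${}^2D_r$ with $r\ge4$, or type $E_6$ or ${}^2E_6$. Write $q=p^f$.

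Let $\alpha$ be the highest root, let $\lambda$ generate $\FF_q^\times$, and put $h=h_\alpha(\lambda)\in T$. The standard diagonal and graph automorphisms fix $h$, and the standard field automorphism $\phi$ maps $h$ to $h^p$. So every automorphism maps the class of $h$ to the class of some $h^{p^i}$. Let $\phi^j$ be the field part of $y$. Each $\theta\in\Irr(T)$ has a conjugate fixed by $y$, so $\theta(h^{p^i})=\theta(h^{p^{i+j}})$ for some $i$. By Galois conjugation, $\theta(h)=\theta(h^{p^j})$. Thus $h$ and $h^{p^j}$ are conjugate in $T$.

Let $j'\le f/2$ be the distance from $j$ to the nearest multiple of $f$. Then $h$ is conjugate to $h^{p^{j'}}$. Comparing eigenvalues on the Lie algebra, we find that $\lambda^{2p^{j'}}=\lambda^i$ for some $i$ with $|i|\le2$. If $j'>0$, then $q-1\le2\sqrt q+2$, and so $q\le9$. Hence $f$ divides $j$, or $f\le3$. In either case $\bar y^{12}$ lies in the normal subgroup of outer diagonal automorphisms. This subgroup is cyclic or elementary abelian of order $4$, so $\bar y^{24}=1$ by (1), and $y^{24}=1$ by (2).

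Larsen and Shalev \cite[Section 4]{LS} proved that for each $m\ge1$ there is $\epsilon>0$ such that, for all large simple groups $T$, each coset of $T$ in $\Aut(T)$ contains at most $|T|^{1-\epsilon}$ solutions of $x^m=1$. Taking $m=24$ gives $\sigma(T)\le|T|^{-\epsilon}$ for large $T$.

Finally, let $\psi$ be an extension to $T\langle y\rangle$ of the Steinberg character, which is rational and $\Aut(T)$-invariant. The Galois conjugates of $\psi$ are products of $\psi$ with linear characters, so $|\psi|^2$ takes integer values. Its mean on $Ty$ is $1$ by \cite[Lemma 8.14]{Isaacs}. The non-identity elements of the centre of a Sylow $p$-subgroup of $T$ are long root elements, and they are all conjugate. Their class is thus fixed by $y$, so $p$ divides $|\Cent_T(z)|$ for some $z\in Ty$. Since $\psi(z)|T:\Cent_T(z)|/|T|_p$ is an algebraic integer, $p$ divides $|\psi(z)|^2$. So $|\psi|^2$ is not identically $1$ on $Ty$, and therefore $\psi$ has a zero in $Ty$. Hence $\sigma(T)<1$.
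\end{proof}

For a simple group $S$, put $w(S)=d$ if $S\cong\Alt_d$ with $d\ge5$, and $w(S)=\log|S|$ otherwise. Thus $w(S)\le\log|S|$. For any group $K$, let $w(K)$ be the sum of $w$ over the composition factors of $K$.

\begin{lem}\label{lem:perm}
There is an absolute constant $\kappa$ such that every $K\le\Sym_n$ satisfies $w(K)\le4(n-1)$ and $|\nv(K)|\le2^{\kappa n}$.
\end{lem}

\begin{proof}
We prove both statements by induction on $n$. The first is clear if $K\ge\Alt_n$. For the other primitive groups it follows from the bound $|K|<4^n$ of \cite{PS}. If $K$ is intransitive, apply induction to its action on an orbit and to the kernel of that action. If $K$ is imprimitive with $r$ blocks, then $w(K)\le4(r-1)+4r(n/r-1)=4(n-1)$.

Choose $d_0\ge4$ such that Proposition \ref{prop:simple}$(b)$ holds for all $d>d_0$, and put $\lambda=\log d_0$ and $\kappa=4\lambda$. By Lemma \ref{lem:basic}$(a)$, it suffices to prove the following for each chief factor $W=N/M$ of $K$: every coset of $W$ contains at most $2^{\lambda w(W)}$ elements of $\nv(K/M)$.

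This is trivial unless $W\cong\Alt_d^r$ with $d>d_0$. In that case $dr\le w(K)<4n$, so $r<n$. Let $g\in\nv(K/M)$ have $t$ cycles on the $r$ factors. By Lemma \ref{lem:cycles}$(b)$ and induction, $8(r-t)\log d\le4\lambda r$. By Lemma \ref{lem:cycles}$(a)$, the number of non-vanishing elements in $gW$ is at most
\[2^{dt}|\Alt_d|^{r-t}\le2^{dr}\,2^{d(r-t)\log d}\le2^{dr(1+\lambda/2)}\le2^{\lambda w(W)}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:radical}
If $R$ is the solvable radical of $G$, then $|G:R|\le\pnv(G)^{-O(1)}$.
\end{prop}

\begin{proof}
We may assume that $R=1$ and $G\ne1$. Call a non-abelian simple group $T$ \emph{large} if $\log k^*(T)\ge2\kappa$. All but finitely many non-abelian simple groups are large. Let $L(H)$ denote the product of the orders of the large composition factors of a group $H$.

Let $T^r$ be a chief factor of $G$ with $T$ large. By Lemmas \ref{lem:cycles}$(b)$ and \ref{lem:perm}, a non-vanishing element of the relevant quotient has at least $r/2$ cycles on the $r$ factors. Applying Lemma \ref{lem:cycles}$(a)$ and Proposition \ref{prop:simple}$(c)$ along a chief series, we get
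\begin{equation}\label{eq:L}
\pnv(G)\le L(G)^{-\gamma/2}.
\end{equation}

Next, let $H$ be any group with trivial solvable radical, whose socle $S$ has $r$ simple factors, and let $K$ be the group induced on these factors. Since $|\Aut(T)|\le|T|^2$ for simple $T$, we have $|H|\le|S|^2|K|$. Now $\log|S|\le\log L(H)+O(r)$ and $\log|K|\le\log L(H)+O(w(K))$. So Lemma \ref{lem:perm} gives
\begin{equation}\label{eq:H}
\log|H|\le3\log L(H)+O(r).
\end{equation}

Let the socle of $G$ have $n$ simple factors, and let $K\le\Sym_n$ be the group induced on them. By \eqref{eq:L} and \eqref{eq:H}, it suffices to show that $n=O(\log(1/\pnv(G)))$. Let $K_0$ be the largest normal subgroup of $K$ without large composition factors. The socle of $K/K_0$ is a product of at most $\log L(G)$ large simple groups, so $\log|K:K_0|=O(\log L(G))$ by \eqref{eq:H}.

By a theorem of Babai and Pyber \cite[Theorem 1]{BP}, a subgroup of $\Sym_n$ with no composition factor $\Alt_d$, $d>t\ge4$, has at least $2^{c_1n/t}$ orbits on subsets, where $c_1>0$ is absolute. Hence $K$ has at least $2^{\delta n}/|K:K_0|$ orbits on subsets, for an absolute constant $\delta>0$. Apply Lemma \ref{lem:basic}$(c)$ to the characters of the socle that are non-trivial on exactly a given set of factors. It shows that each $g\in\nv(G)$ fixes a subset in every orbit, whence
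\[\cyc(g)\ge\delta n-O(\log L(G)).\]
On the other hand, Lemma \ref{lem:cycles}$(a)$ shows that $\pnv(G)\le2^{-\gamma\cyc(g)}$ for some $g\in\nv(G)$. Together with \eqref{eq:L}, this gives the required bound for $n$.
\end{proof}

\section{The lower bound for arbitrary finite groups}\label{sec:bound}

We now work inside the solvable radical, starting with metabelian normal subgroups.

\begin{lem}\label{lem:metabelian}
If $M\unlhd G$ is metabelian, then $b(M)\le|G:M|/\pnv(G)$.
\end{lem}

\begin{proof}
Put $m=|G:M|$, and let $\theta\in\Irr(M)$. By \cite[Theorem 6.22]{Isaacs}, $\theta$ is induced from a linear character of a subgroup $U\ge M'$. Then $\theta$ vanishes outside $U$. So the group $B=\Irr(M/U)$, of order $\theta(1)$, satisfies $\theta\beta=\theta$ for all $\beta\in B$.

Let $I=I_G(\theta)$, and let $Y\subseteq I$ be the set of elements of $\nv(G)$ that support $\theta$. Fix $g\in Y$. By Lemmas \ref{lem:basic} and \ref{lem:cover}, the fixed points of $g$ in $\Irr(M/M')$ form a subgroup of index at most $m$. Hence the group $B_0$ of $g$-invariant members of $B$ has order at least $\theta(1)/m$.

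Let $\beta\in B_0$, and extend $\theta$ and $\beta$ to characters $\tilde\theta$ and $\tilde\beta$ of $M\langle g\rangle$. Then $\tilde\theta\tilde\beta$ also extends $\theta$, so $\tilde\theta\tilde\beta=\tilde\theta\tau$ for some $\tau\in\Irr(M\langle g\rangle/M)$. If $x\in M$ and $gx\in Y$, then
\[\tilde\beta(gx)=\tau(gx)=\tau(g)=\tilde\beta(g),\]
and so $\beta(x)=1$. It follows that $|Y\cap gM|\le|M|/|B_0|$, and therefore $|Y|\le m|I|/\theta(1)$. By Lemma \ref{lem:basic}$(c)$, $\nv(G)$ is the union of the conjugates of $Y$, and there are at most $|G:I|$ of them. Thus $\pnv(G)\le m/\theta(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:abelian}$(i)$}]
A solvable group $S$ satisfies $|S:\Fit(S)|\le b(S)^{13/2}$ by \cite{Gluck}, and $\Fit(S)$ has an abelian subgroup of index at most $b(S)^4$ by \cite[Theorem 12.26]{Isaacs}. By the Chermak--Delgado theorem \cite[Theorem 1.41]{FGT}, $S$ therefore has a characteristic abelian subgroup of index at most $b(S)^{21}$.

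We use induction on $d$, with $C_1=1$. Let $d\ge2$ and $D=M^{(d-1)}$. By induction, $G/D$ has an abelian normal subgroup $S/D$ with $|G:S|\le(|G:M|/\pnv(G))^{C_{d-1}}$. The group $S$ is metabelian, so $b(S)\le|G:S|/\pnv(G)$ by Lemma \ref{lem:metabelian}. We may thus take $C_d=22C_{d-1}+21$.
\end{proof}

The next result lets us descend one step in the Fitting series. As in \cite{MW}, vectors are used to colour the blocks of an imprimitive module.

\begin{prop}\label{prop:step}
For every group $G$ we have
\[|G:\Fit(G)|\le\bigl(|G:\Fit_2(G)|/\pnv(G)\bigr)^{O(1)}.\]
\end{prop}

\begin{proof}
Put $F=\Fit(G)$, $E=\Fit_2(G)$ and $m=|G:E|$. We may assume that $\Phi(G)=1$. By Gasch\"utz's theorem, $F$ is then abelian and $V=\Irr(F)$ is a direct sum of irreducible $G$-modules $V_\alpha$. Also $\Cent_E(V)=F$, because $E$ is solvable.

Each $V_\alpha$ is induced from a primitive module $W$ for a subgroup $H_0\ge F$. Choose a maximal chain of subgroups $H_0<H_1<\dots<H_t=G$, put $j=\min(t,24)$, and let $U$ be the sum of the $H_j$-translates of $W$. Then $V_\alpha$ is the direct sum of the $G$-translates of $U$. Let $\Omega$ be the set of all these translates, taken over those $\alpha$ for which $t\ge24$. Let $K$ and $P$ be the groups induced on $\Omega$ by $G$ and $E$, and let $B$ be the kernel of the action of $E$. Note that $P$ is nilpotent, $|K:P|\le m$, and $B\unlhd G$.

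We first bound the derived length of $B$. For each $\alpha$ we have $B\le H_j$. The group $B/F$ is nilpotent, and a nilpotent normal subgroup of a primitive permutation group is abelian. Considering the action of $H_i$ on the cosets of $H_{i-1}$ for $i=j,\dots,1$, we obtain $B^{(j)}\le H_0$. Now $B^{(j)}$ induces on $W$ a nilpotent normal subgroup of a primitive linear group. Its characteristic abelian subgroups are cyclic, so it is metabelian by a theorem of P.~Hall \cite[III.13.10]{Huppert}. Thus the normal subgroup $B^{(26)}$ centralizes $W$, and hence $V_\alpha$. Therefore $B^{(26)}\le F$ and $B^{(27)}=1$.

Next we bound $|K|$. Each $U\in\Omega$ is the direct sum of at least $2^{24}$ translates of the corresponding module $W$. Given $v\in V$, colour $U$ by the number of these translates in which $v$ has a non-zero component. This assignment is $G$-equivariant, and every colouring with colours $0,\dots,2^{24}-1$ occurs. By Lemmas \ref{lem:basic} and \ref{lem:cover}, each $g\in\nv(G)$ satisfies
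\[24(|\Omega|-\cyc(g))\le\log|K|.\]
So $g$ moves at most $\frac1{12}\log|K|$ points of $\Omega$. If the images of two such elements lie in the same coset of $P$, then they differ by an element of $P$ that moves at most $\frac16\log|K|$ points. By Lemma \ref{lem:ball}, each coset of $P$ contains at most $|K|^{1/3}|P|^{1/3}\le|K|^{2/3}$ images of non-vanishing elements. Hence $\pnv(G)\le m|K|^{-1/3}$, and
\[|G:B|=m|P|\le m\,(m/\pnv(G))^3.\]
By Theorem \ref{th:abelian}$(i)$ applied to $B$, the group $G$ has an abelian normal subgroup of index at most $(m/\pnv(G))^{O(1)}$. This subgroup lies in $F$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
Let $R$ be the solvable radical of $G$, and put $m=|G:R|$ and $F_i=\Fit_i(G)=\Fit_i(R)$. By Proposition \ref{prop:radical}, $m\le\pnv(G)^{-O(1)}$.

Moret\'o and Wolf \cite[Theorem E]{MW} proved that if a solvable group $S$ acts faithfully and completely reducibly on a finite module, possibly of mixed characteristic, then the stabilizer of some vector lies in $\Fit_9(S)$. Applying this to $R/F_1$ acting on $\Irr(F_1/\Phi(R))$, we find $\mu\in\Irr(F_1)$ with $I_R(\mu)\le F_{10}$. The image of $I_G(\mu)$ in $\bar G=G/F_{10}$ then has order at most $m$, and every element of $\nv(G)$ has a conjugate in $I_G(\mu)$. So the image of $\nv(G)$ in $\bar G$ consists of at most $m$ conjugacy classes. By Lemma \ref{lem:basic}, each has size at most $|\bar G|/k(\bar G)$. Thus
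\[\pnv(G)\le m/k(\bar G)\le m^2/k(\bar R).\]

By a theorem of Keller \cite[Theorem B]{Keller}, there is an absolute constant $\beta>0$ such that $k(S)\ge|S|^\beta$ for all solvable groups $S$ with $\Phi(S)=1$. Hence $k(\bar R)\ge|\bar R:\Phi(\bar R)|^\beta\ge|R:F_{11}|^\beta$, and so $|G:F_{11}|\le\pnv(G)^{-O(1)}$.

Finally, apply Proposition \ref{prop:step} to $G/F_{i-1}$ for $i=10,9,\dots,1$ in turn. This gives $|G:F_1|\le\pnv(G)^{-O(1)}$, as required.
\end{proof}

\section{Abelian subgroups and the values of the proportion}\label{sec:ex}

The groups in the next proof come from a construction of Isaacs \cite{Isaacs89}. Groups of this kind were used in \cite{BDS} to obtain Sylow subgroups of large derived length without vanishing elements. We include the full argument.

\begin{proof}[\textbf{Proof of Theorem \ref{th:abelian}$(ii)$}]
Let $G$ be the unit group of the skew polynomial ring over $\FF_{2^d}$ with $Xa=a^2X$, taken modulo $X^d$. Let $P$ be the subgroup of elements with constant term $1$. Then $|P|=2^{d(d-1)}$ and $G=P\rtimes\FF_{2^d}^\times$.

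Say that $g=1+aX^i+\cdots$, with $a\ne0$, has \emph{level} $i$. For $1\le i<d$, the map $b\mapsto b^{2^i-1}$ permutes $\FF_{2^d}^\times$. Comparing leading terms, we see that $\Cent_G(g)\le P$, so $G$ is a Frobenius group. Also, if $1+bX^j+\cdots$ has level $j<d-i$ and centralizes $g$, then $b^{2^i-1}=a^{2^j-1}$, which determines $b$. Therefore
\begin{equation}\label{eq:cent}
|\Cent_G(g)|\le2^{d-1-i}\,2^{di}.
\end{equation}
There are $(2^d-1)2^{d(d-1-i)}$ elements of level $i$, so they form at most $2^{d-1-i}$ classes of $G$.

Let $\varphi$ be the automorphism of $G$ that squares all coefficients. Its order $d$ is prime to $|G|$. The group $C=\Cent_G(\varphi)=1+X\FF_2[X]$ is abelian, and it has $2^{d-1-i}$ elements of level $i$. By coprime action, distinct elements of $C$ are not conjugate in $G$. So $C$ is a set of representatives for the classes of $G$ in $P$, and $k(G)=|C|+2^d-2$.

By the Glauberman correspondence \cite[Theorem 13.1]{Isaacs}, exactly $|C|$ irreducible characters $\chi$ of $G$ are $\varphi$-invariant. Each of them satisfies $\chi_C\equiv e\lambda\pmod d$ with $\lambda$ linear and $d\nmid e$, and so it has no zero on $C$. The remaining $2^d-2$ irreducible characters must be the non-principal linear characters of $G/P$, as none of these is invariant. Hence $P\subseteq\nv(G)$, and equality holds because $G$ is a Frobenius group with kernel $P$. Thus $\pnv(G)=1/(2^d-1)$.

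An abelian subgroup $A$ either meets $P$ trivially or lies in $P$. In the first case $|A|<2^d$. In the second, let $i$ be the least level occurring in $A$. Then $|A|\le2^{d(d-i)}$, and $|A|\le2^{d(i+1)}$ by \eqref{eq:cent}. So always $|A|\le2^{d(d+1)/2}$, and $|G:A|\ge2^{d(d-3)/2}$.
\end{proof}

For the last theorem, let $\FF=\FF_{16}$, with absolute trace $\Tr$, and put $\psi(x)=(-1)^{\Tr(x)}$. Let $\OO$ be the unramified extension of the $2$-adic integers with residue field $\FF$, and identify $\FF^\times$ with the group of $15$th roots of unity in $\OO$. Let $U$ be a finite $\OO$-module, and let $v\in U$ have order $2$. The automorphisms
\begin{align*}
(u,x,y,z)&\mapsto(tu,tx,t^{-1}y,t^{-1}z)\qquad(t\in\FF^\times),\\
(u,x,y,z)&\mapsto(u+xv,x,y,z),\\
(u,x,y,z)&\mapsto(u,x,y,z+y)
\end{align*}
of $A=U\oplus\FF^3$ generate an abelian group $H$ of order $60$. Put $G(U,v)=A\rtimes H$. For $0\ne u\in U$, let $u_0$ be the element of order $2$ in $\langle u\rangle$.

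\begin{prop}\label{prop:formula}
Let $\pi$ be the proportion of elements $u\in U$ that have order at least $4$ and satisfy $u_0\in\FF v$. Then $\pnv(G(U,v))=(31+30\pi)/15360$.
\end{prop}

\begin{proof}
The characters of $A$ are given by $\lambda(u,x,y,z)=\mu(u)\psi(\xi x+\eta y+\beta z)$, with $\mu\in\Irr(U)$ and $\xi,\eta,\beta\in\FF$. Define $\alpha\in\FF$ by $\mu(xv)=\psi(\alpha x)$ for $x\in\FF$. If $\alpha\beta\ne0$, then $\lambda$ has trivial stabilizer in $H$. So all elements outside $A$ are vanishing. By Clifford's theorem, $a=(u,x,y,z)$ is vanishing if and only if, for some $\lambda$, the sum
\begin{equation}\label{eq:sum}
\frac14\sum_{h\in H}\lambda(a^h)=\sum_{t\in D}\mu(tu)\,\psi\bigl(\xi xt+(\eta y+\beta z)t^{-1}\bigr)
\end{equation}
is zero, where $D=\{t\in\FF^\times:\Tr(\alpha xt)=\Tr(\beta yt^{-1})=0\}$. A vanishing sum of roots of unity of $2$-power order splits into pairs $\{\zeta,-\zeta\}$. If $xy=0$, then $|D|\in\{7,15\}$, so $a$ is non-vanishing.

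Let $xy\ne0$. After conjugation we may assume that $x=1$. We claim that $a$ is non-vanishing if and only if
\begin{equation}\label{eq:cond}
u\text{ has order at least }4,\quad\text{and}\quad u_0=\gamma v\text{ with }\gamma\in\FF_4\setminus\FF_2.
\end{equation}
Put $\rho=\alpha\beta y$. For $\gamma\in\FF$, let $e(\gamma)$ be the number of $t\in D$ with $\Tr(\alpha\gamma t)=1$. The indicator function of $D$ is $(1+\Tr(\alpha t))(1+\Tr(\beta yt^{-1}))$, and $\sum_{t\in\FF^\times}t^n$ is $1$ if $15\mid n$ and $0$ otherwise. Modulo $15$, the sum $2^i+2^j$ is never $0$, and it is a power of $2$ only if $i\equiv j\pmod4$. Expanding the traces therefore gives
\begin{equation}\label{eq:parity}
|D|\equiv1+\Tr(\rho),\qquad e(\gamma)\equiv\Tr\bigl(\rho(\gamma+\sqrt\gamma)\bigr)\pmod2.
\end{equation}
Note that $\gamma+\sqrt\gamma=1$ exactly when $\gamma\in\FF_4\setminus\FF_2$.

Suppose that \eqref{eq:cond} holds. By \eqref{eq:parity}, one of $|D|$ and $e(\gamma)$ is odd. Exactly $e(\gamma)$ terms of \eqref{eq:sum} have the same order as $u$. As this order is at least $4$, the terms cannot be split into opposite pairs. So $a$ is non-vanishing.

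Suppose that \eqref{eq:cond} fails. Let $\tau\in\FF$ satisfy $\tau^4=\tau+1$. The non-zero elements of trace $0$ are the $\tau^i$ with $i\in\{0,1,2,4,5,8,10\}$. So if $\alpha=1$ and $\rho=\tau^7$, then $D=\{\tau^2,\tau^5\}$. Likewise $D$ consists of two elements $t,t'$ when $\alpha=1$ and $\rho$ is any of the conjugates $\tau^7,\tau^{14},\tau^{13},\tau^{11}$. These conjugates have trace $1$ and form a basis of $\FF$ over $\FF_2$. Hence for each $\delta\ne1$ in $\FF$, one of them satisfies $\Tr(\rho\delta)=0$.

We now choose one of these four values of $\rho$, and a character $\mu$ with $\alpha=1$, such that $\mu((t-t')u)=\pm1$. If $2u=0$, any choice will do. If $2u\ne0$ and $u_0\notin\FF v$, then $\langle(t-t')u\rangle\cap\FF v=0$, so we may take $\mu$ trivial on $(t-t')u$. If $2u\ne0$ and $u_0=\gamma v$, use \eqref{eq:parity} to choose $\rho$ with $e(\gamma)$ even. Then $\psi((t-t')\gamma)=1$, so the prescribed character of $\FF v$ is trivial on $\langle(t-t')u\rangle\cap\FF v$. Again we may take $\mu$ trivial on $(t-t')u$. In all cases, a suitable choice of $\xi$ makes the two terms of \eqref{eq:sum} cancel. This proves the claim.

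Since $\FF^\times$ acts on $U$, condition \eqref{eq:cond} holds for a proportion $2\pi/15$ of the elements of $U$. Hence
\[\pnv(G(U,v))=\frac1{60}\left(\frac{31}{256}+\frac{225}{256}\cdot\frac{2\pi}{15}\right)=\frac{31+30\pi}{15360}.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:values}}]
For $U=\OO/2^{k+1}\OO$ we have $\pi=1-16^{-k}$. This gives the stated values, for which $\pv$ is strictly decreasing in $k$.

Now let $J$ be any set of positive integers, and let
\[U=\OO/2^k\OO\ \oplus\bigoplus_{j\in J,\ j<k}\OO/2^{k-j}\OO,\]
with $v$ in the first summand. Then $u_0\in\FF v$ if and only if the first coordinate of $u$ has larger order than all the others. Distinguishing cases according to this order $2^{k-i}$, we obtain
\[\pi=15\sum_{i=0}^{k-2}16^{-n_i},\qquad\text{where}\quad n_i=i+1+\sum_{j\in J,\ j\le i}(i+1-j).\]
As $k\to\infty$, these numbers increase strictly to $\pi_J=15\sum_{i\ge0}16^{-n_i}$. Since $n_i-n_{i-1}=1+|J\cap\{1,\dots,i\}|$, the expansion of $\pi_J$ in base $16$ determines $J$. So the $\pi_J$ are pairwise distinct, and Proposition \ref{prop:formula} yields uncountably many limit points.
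\end{proof}

\end{document}
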